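\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}[1][Proof]
  {\par\medskip\noindent{\bf #1.}\hspace{1mm}}
  {\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{The largest degrees of an intersecting hypergraph:\\ exact values and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhao proved that for $n>2k$ the smallest degree of an intersecting $k$-uniform hypergraph on $n$ vertices is at most $\binom{n-2}{k-2}$. We determine the exact maximum of the $(\ell+1)$-th largest degree whenever $\ell(n-2k+1)/n\ge 1+C/\log\ell$, where $C$ is an absolute constant, and we show that the formula fails if $C$ is replaced by $1/4$. For all large $\ell\le k$ this gives the exact answer to a problem of Frankl and Wang. It also shows that for large $k$, the maximum number of vertices of degree at least $\binom{n-2}{k-2}$ in a non-trivial intersecting hypergraph is $k+1$ when $n\ge 2k+2$, and $k+\Theta(k/\log k)$ when $n=2k+1$.
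\end{abstract}

\section{Introduction}\label{sec_intro}

Let $n>2k\ge4$. A $k$-uniform hypergraph on $[n]$ is \emph{intersecting} if every two of its edges meet, and \emph{non-trivial} if no vertex lies in all of its edges. By the Erd\H os--Ko--Rado theorem \cite{ekr}, no intersecting hypergraph has more edges than a \emph{star}, which consists of all $k$-sets through one vertex. In a star, every vertex other than the center has degree
\[
D=\binom{n-2}{k-2}.
\]
Call a vertex \emph{heavy} if its degree is at least $D$. The degree version of the Erd\H os--Ko--Rado theorem, due to Huang and Zhao \cite{HZ}, says that an intersecting hypergraph in which all $n$ vertices are heavy is a star. See \cite{FHHZ,HZhang,Kup} for versions concerning non-trivial hypergraphs and degrees of sets.

In this paper we consider the whole degree sequence $d_1(H)\ge\dots\ge d_n(H)$. For $2\le \ell<n$, let $f(n,k,\ell)$ be the maximum of $d_{\ell+1}(H)$ over all intersecting $k$-uniform hypergraphs $H$ on $[n]$. The Huang--Zhao theorem gives $f(n,k,n-1)=D$. Frankl and Wang \cite{FW} showed that $f(n,k,2k)=D$ for $n\ge 6k-9$, that $f(n,k,k+1)=D$ for $n\ge 3k^2$, and that
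\begin{equation}\label{eq:FW}
f(n,k,\ell)=D+\binom{n-\ell-1}{k-\ell}
\end{equation}
for $4\le\ell\le k$ and $n>2\ell^2k$. They posed the problem of determining or estimating how large $n$ must be for \eqref{eq:FW} to hold. Huang and Rao \cite{HR} proved that $f(n,k,2k)=D$ for all $n>2k$. For large $k$, they also obtained $f(n,k,k+1)=D$ when $n>12k$, and \eqref{eq:FW} when $\ell\ge\varepsilon k$ and $n>C_\varepsilon k$.

When $n$ is closer to $2k$, other hypergraphs become extremal. Let $S=\{2,\dots,\ell+1\}$. For an integer $0\le r\le\ell/2$, let $H^r_{n,k,\ell}$ consist of all $k$-sets $e\subset[n]$ such that
\[
1\in e\ \text{ and }\ |e\cap S|\ge r,\qquad\text{or}\qquad 1\notin e\ \text{ and }\ |e\cap S|>\ell-r .
\]
This hypergraph is intersecting. It is a star for $r=0$. For $r=1$ it is the construction of Frankl \cite{Fr} behind \eqref{eq:FW}, which for $\ell=k$ is that of Hilton and Milner \cite{HM}. For $r=\ell/2$ it is the majority rule on $\ell+1$ vertices. The vertices of $S$ have a common degree, and the degree of $1$ is at least as large. Hence $f(n,k,\ell)$ is at least
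\[
h(n,k,\ell)=D+\max_{0\le r\le \ell/2}\ \sum_{j=0}^{r-1}\left[\binom{\ell-1}{j}\binom{n-\ell-1}{k-\ell+j}-\binom{\ell-1}{j-1}\binom{n-\ell-1}{k-1-j}\right],
\]
the largest of these common degrees. Whether this bound is tight is governed by the parameter
\[
\lambda=\frac{\ell\,(n-2k+1)}{n}.
\]
Our main result is the following. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $f(n,k,\ell)=h(n,k,\ell)$ whenever $n>2k\ge 4$, $2\le\ell<n$ and $\lambda\ge 1+C/\log\ell$.
\end{theorem}

The proof also shows how many heavy vertices are really needed in the Huang--Zhao theorem.

\begin{coro}\label{cor:heavy}
Let $k$ be sufficiently large. The maximum number of heavy vertices in a non-trivial intersecting $k$-uniform hypergraph on $n$ vertices is $k+1$ if $n\ge 2k+2$, and is $k+\Theta(k/\log k)$ if $n=2k+1$.
\end{coro}

The second consequence settles the problem of Frankl and Wang for large $\ell$.

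\begin{coro}\label{cor:FW}
There is an absolute constant $\ell_0$ such that for $\ell_0\le\ell\le k$ and $n>2k$, equation \eqref{eq:FW} holds if and only if
\begin{equation}\label{eq:crit}
(\ell-1)\binom{n-\ell-1}{k-\ell+1}\le\binom{n-\ell-1}{k-2}.
\end{equation}
\end{coro}

For example, if $\ell\to\infty$ and $\ell=o(k)$, then \eqref{eq:crit} reads $n\ge 2k+(1+o(1))k\log\ell/\ell$. Remark~\ref{remark} shows that neither corollary holds for all small values of the parameters.

The term $C/\log\ell$ in Theorem~\ref{thm:main} has the correct order, as the next result shows.

\begin{theorem}\label{thm:window}
If $\ell$ is sufficiently large and $1+1/\log^2\ell\le\lambda\le 1+1/(4\log\ell)$, then
\[
f(n,k,\ell)-D=\Theta(D/\ell),\qquad\text{while}\qquad h(n,k,\ell)-D\le e^{-\ell^{0.1}}D .
\]
\end{theorem}

Below $\lambda=1$, a short counting argument shows that majority is optimal. The hypothesis of the following proposition holds whenever $\lambda\le 1-2/\ell$.

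\begin{prop}\label{prop:sub}
Let $m=\ell+1$. If $m(n-2k+1)\le 2k+2$, then
\[
f(n,k,\ell)\le\sum_{a>m/2}\binom{m-1}{a-1}\binom{n-m}{k-a}+\frac12\binom{m-1}{m/2-1}\binom{n-m}{k-m/2},
\]
where the last term is omitted for odd $m$. Equality holds if $m$ is not a power of $2$.
\end{prop}

The proof of Theorem~\ref{thm:main} has two steps. We first express degrees in terms of influences, and use a junta theorem to show that $\ell+1$ heavy vertices force all but a tiny fraction of the edges through one vertex. Juntas were applied to intersecting families by Dinur and Friedgut \cite{DF}, and influences to shadows by O'Donnell and Wimmer \cite{OW}. We then compare the edges that avoid this vertex with the edges that they exclude. A comparison of this kind, based on the Kruskal--Katona theorem, appears in \cite{FW}. Following \cite{HR}, we also use the Kruskal--Katona theorem to pass between uniformities, and we shift towards the vertices of large degree.

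Section~\ref{sec_main} contains the proofs of Theorem~\ref{thm:main} and the two corollaries. Theorem~\ref{thm:window} and Proposition~\ref{prop:sub} are proved in Section~\ref{sec_small}, and Section~\ref{sec_remarks} lists the cases that remain open.

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:heavy} and \ref{cor:FW}}\label{sec_main}

We write $s=n-2k$ and assume that $\ell$ is sufficiently large. Asymptotic notation refers to $\ell\to\infty$ and is uniform in all other parameters. An \emph{up-set} is a family $\cA$ closed under taking supersets, and $\cA_t$ denotes its members of size $t$. The density of $\cA_t$ among all $t$-sets is nondecreasing in $t$.

We need two known tools. The first is Lov\'asz's form of the Kruskal--Katona theorem.

\begin{lemma}\label{lem:KK}
Let $\cA$ be an up-set on $m$ points and let $0<r\le r'\le m$. For real $z\in[0,r]$ put $p_r(z)=\prod_{i=r+1}^m(1-z/i)$.
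\begin{itemize}
\item[(i)] If $\cA_r$ has density at least $p_r(z)$, then $\cA_{r'}$ has density at least $p_{r'}(z)$.
\item[(ii)] If $r\ge m/4$, then $p_r(z)\ge e^{-3z}$.
\item[(iii)] If $r\ge m/4$ and $\cA_r$ has density $x>0$, then $\cA_{r'}$ has density at least $x\left(1+\frac{r'-r}{3m}\log\frac1x\right)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $p_r(z)=\binom{m-z}{m-r}/\binom mr$, part (i) is \cite[Problem 13.31]{Lo} applied to complements. The function $-\log p_r(z)$ is convex, vanishes at $z=0$, and is at most $m\log2$ at $z=r$. This gives (ii). For (iii), write $x=p_r(z)$ and use (i), (ii) and $p_{r'}(z)/p_r(z)\ge1+(r'-r)z/m$.
\end{proof}

The second is Wimmer's analogue \cite{Wi} of Friedgut's junta theorem \cite{Fri}; see also \cite{Fi,FOW}. We write $Y^{ij}$ for the image of a set $Y$ under the transposition of $i$ and $j$.

\begin{lemma}[\cite{Wi,Fi,FOW}]\label{lem:junta}
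There is an absolute constant $K$ with the following property. Let $m/3\le t\le 2m/3$, let $Y$ be a uniformly random $t$-subset of $[m]$, and let $F$ be a $\{0,1\}$-valued function on $t$-subsets. Suppose that $\delta>0$, $A\ge1$ and
\[
\frac1m\sum_{i<j}\Pr[F(Y)\ne F(Y^{ij})]\le A\delta .
\]
Then there are a set $J$ with $|J|\le e^{KA}$ and a $\{0,1\}$-valued function $F'$ such that $\Pr[F(Y)\neq F'(Y\cap J)]\le\delta$.
\end{lemma}

Let $V=[n]\setminus\{1\}$. For an up-set $\cB$ on $V$, let $\gamma_t$ be the density of $\cB_t$, and for $i\in V$ put
\[
\Delta_i=|\{Y\in\cB_k: i\in Y\}|-|\{Z\in\cB_{n-k}: i\notin Z\}| .
\]
Given an intersecting hypergraph $H$, let $\cB(H)$ consist of the subsets of $V$ that contain an edge. If $Z\in\cB(H)$ has size $n-k$ and avoids $i$, then $[n]\setminus Z$ is a non-edge containing $1$ and $i$. So for $\cB=\cB(H)$,
\begin{equation}\label{eq:deg}
\deg_H(i)\le D+\Delta_i .
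\end{equation}
Conversely, if $\cB$ is an intersecting up-set on $V$, let $H(\cB)$ consist of $\cB_k$ and all $k$-sets $e\ni1$ with $[n]\setminus e\notin\cB$. Then $H(\cB)$ is intersecting, and each $i\in V$ has degree exactly $D+\Delta_i$ in it.

For a uniformly random $t$-subset $Y$ of $V\setminus\{i\}$, define
\[
g_t^+(i)=\Pr[Y\cup\{i\}\in\cB],\qquad g_t^-(i)=\Pr[Y\in\cB],\qquad a_t(i)=g_t^+(i)-g_t^-(i).
\]
We call $a_t(i)\ge0$ the \emph{influence} of $i$ at level $t$, and put $I_t=\sum_{i\in V}a_t(i)$. With this notation,
\begin{equation}\label{eq:Delta}
\frac{\Delta_i}{D}=\frac{s+1}{k-1}\,g^+_{k-1}(i)-\left(g^-_{n-k}(i)-g^+_{k-1}(i)\right).
\end{equation}
The next lemma plays the role of the Margulis--Russo formula. It also explains the threshold $\lambda=1$: if all the $I_\tau$ are equal to $I$, then it bounds $\sum_{i\in S}\Delta_i/D$ by roughly $2\lambda\gamma_k-(\lambda-1)I$.

\begin{lemma}\label{lem:chain}
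Suppose that $\lambda\le4$, and put $\eta=\ell^{-0.01}$. Let $\cB$ be an up-set on $V$, let $U\subset V$ have size at least $\ell/2$, and let $k\le t<n-k$. Then
\begin{equation}\label{eq:chain}
\frac1{|U|}\sum_{i\in U}\frac{\Delta_i}D=\frac1{|U|}\sum_{i\in U}a_t(i)+(2+O(\eta))\frac{\lambda\gamma_k}{\ell}-\frac{1+O(\eta)}{n}\left(I_t+\sum_{\tau=k}^{n-k-1}I_\tau\right)+O\big(e^{-\ell^{0.95}}\big).
\end{equation}
The left-hand side also equals $\gamma_k-\gamma_{n-k}+O(\eta)$. Moreover, $g_t^+(j)\le g_{k-1}^+(j)+3(\gamma_{n-k}-\gamma_k)$ for all $j\in V$.
\end{lemma}

\begin{proof}
Order $V$ uniformly at random. Let $Y_\tau$ be the set of the first $\tau$ points, and let $F_\tau$ be the indicator of $Y_\tau\in\cB$. Then $F_\tau$ is nondecreasing and $\E(F_{\tau+1}-F_\tau)=I_\tau/(n-1)$. Put
\[
w_\tau=\frac{|U\cap Y_\tau|}{\E|U\cap Y_\tau|},\qquad \bar w_\tau=\frac{|U\setminus Y_\tau|}{\E|U\setminus Y_\tau|},
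\]
and let $g^\pm_\tau$ and $a_t$ denote averages over $i\in U$. Then $g^+_{\tau-1}=\E (F_\tau w_\tau)$ and $g^-_\tau=\E (F_\tau\bar w_\tau)$. Since $\E(w_\tau\mid Y_{\tau+1})=w_{\tau+1}$ and $\E(\bar w_{\tau+1}\mid Y_\tau)=\bar w_\tau$, we obtain
\begin{equation}\label{eq:tele}
g_t^+-g^+_{k-1}=\sum_{\tau=k}^{t}\E\big[(F_{\tau+1}-F_\tau)w_\tau\big],\qquad
g^-_{n-k}-g_t^-=\sum_{\tau=t}^{n-k-1}\E\big[(F_{\tau+1}-F_\tau)\bar w_{\tau+1}\big].
\end{equation}
The sum of these two quantities is $g^-_{n-k}-g^+_{k-1}+a_t$.

As $\lambda\le4$, every $\tau\in[k,n-k]$ satisfies $\tau/(n-1)=1/2+O(1/\ell)$. In particular, all the weights $w_\tau,\bar w_\tau$ in this range are at most $3$. By Hoeffding's inequality \cite{Ho}, with probability $1-O(e^{-\ell^{0.95}})$ both $|U\cap Y_k|$ and $|U\cap Y_{n-k}|$ lie within $\eta|U|$ of $|U|/2$. In that event all these weights are $1+O(\eta)$. Since $\sum_\tau(F_{\tau+1}-F_\tau)\le1$, the exceptional event contributes $O(e^{-\ell^{0.95}})$ to each sum in \eqref{eq:tele}. In the same way, $g^+_{k-1}=(1+O(\eta))\gamma_k$ and $g^-_{n-k}=(1+O(\eta))\gamma_{n-k}$, up to an additive error $O(e^{-\ell^{0.95}})$.

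The first two assertions now follow from \eqref{eq:Delta} and $(s+1)/(k-1)=(2+O(1/\ell))\lambda/\ell$. Neither \eqref{eq:tele} nor the bound $w_\tau\le3$ depends on the size of $U$, so taking $U=\{j\}$ gives the last assertion.
\end{proof}

We can now carry out the first step.

\begin{lemma}\label{lem:stab}
There is an absolute constant $C_0$ such that the following holds for large $\ell$. Suppose that $\lambda\ge1+C_0/\log\ell$, and that we are given $\ell+1$ heavy vertices of an intersecting hypergraph $H$. Then the vertices can be labelled so that $S$ consists of $\ell$ of the given vertices, and $\cB(H)$ satisfies
\begin{equation}\label{eq:small}
\gamma_{k'}\le e^{-\ell^{0.9}}\quad\text{for some integer $k'$ with }\max\{k,n/3\}\le k'<n/2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $C_0=18000K$ and $\varepsilon=C_0/\log\ell<1$. Let $k'<n/2$ be the largest integer such that $\ell(n-2k'+1)/n\ge1+\varepsilon$. Then $k'\ge k$, and maximality gives $\ell(n-2k'+1)/n\le4$, so that $k'\ge n/3$. The $k'$-sets that contain an edge of $H$ form an intersecting hypergraph $H'$. By Lemma~\ref{lem:KK}(i) with $z=1$, applied to links, every vertex that is heavy in $H$ is heavy in $H'$. Also $\cB(H')_{k'}=\cB(H)_{k'}$ under any labelling. We may therefore assume that $k'=k$ and $1+\varepsilon\le\lambda\le4$.

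Give the label $1$ to a vertex of maximum degree, and let $S$ consist of $\ell$ of the given vertices other than $1$. Let $\cB=\cB(H)$. By \eqref{eq:deg}, $\Delta_i\ge0$ for all $i\in S$. Suppose for a contradiction that $\gamma_k>e^{-\ell^{0.9}}$. Choose $t\in[k,n-k-1]$ to minimize $I_t$, and write $I=I_t$, $a_i=a_t(i)$ and $\gamma=\gamma_t\ge\gamma_k$.

Since $\cB_k$ is intersecting, $\gamma_k\le1/2$. For $j\in V$, the edges containing $j$ but not $1$ and the edges containing $1$ but not $j$ give two cross-intersecting families of $(k-1)$-subsets of $[n]\setminus\{1,j\}$. Their densities sum to at most $1$, because the Kneser graph is regular. The first family is no larger than the second, so $g^+_{k-1}(j)\le1/2$. Lemma~\ref{lem:chain} with $U=S$ gives $\gamma_{n-k}-\gamma_k=O(\eta)$, and hence
\begin{equation}\label{eq:half}
\gamma\le\tfrac12+o(1),\qquad a_j\le g_t^+(j)\le\tfrac12+o(1)\quad\text{for all }j\in V .
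\end{equation}

The bracket in \eqref{eq:chain} is at least $(s+1)I$. So for every $U\subset S$ with $|U|\ge\ell-\ell^{0.1}$,
\begin{equation}\label{eq:U}
\lambda I\le\sum_{i\in U}a_i+2\lambda\gamma+O(\eta)(I+\gamma).
\end{equation}
Taking $U=S$ and using $\eta=o(\varepsilon)$, we get $I\le 9\gamma/\varepsilon$. In particular, the error term in \eqref{eq:U} is $o(\gamma)$.

Let $F$ be the indicator of $\cB_t$, and let $Y$ be a uniformly random $t$-subset of $V$. If $F(Y)=0$ and $F(Y^{ij})=1$, then adding one of $i,j$ to $Y$ produces a member of $\cB$. Therefore $\Pr[F(Y)\ne F(Y^{ij})]\le2(a_i+a_j)$, and Lemma~\ref{lem:junta} applies with $\delta=\gamma/100$ and $A=1800/\varepsilon$. It gives a set $J\subset V$ with $|J|\le\ell^{0.1}$. Now \eqref{eq:U} with $U=S\setminus J$ yields $(\lambda-1)I+\sum_{j\in J}a_j\le2\lambda\gamma+o(\gamma)$. Since $I\ge\sum_{j\in J}a_j$, it follows that
\begin{equation}\label{eq:J}
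\sum_{j\in J}a_j\le(2+o(1))\gamma .
\end{equation}

We show that this is too little influence to account for the variance of $F$. For $X\subset J$, let $\psi(X,r)$ be the fraction of $r$-sets $T\subset V\setminus J$ with $X\cup T\in\cB$. Put $\phi(X)=\psi(X,t-|X|)$. Then $\phi(Y\cap J)$ is the conditional expectation of $F(Y)$ given $Y\cap J$, so by the choice of $J$ its variance is at least $\gamma(1-\gamma)-\delta$. As $|J|^2=o(\ell)$, each value of $Y\cap J$ has probability $(1+o(1))2^{-|J|}$. Thus, under the uniform measure on subsets of $J$,
\begin{equation}\label{eq:var}
\Var\phi\ge(0.49-o(1))\gamma .
\end{equation}

For $j\in J$, $X\subset J\setminus\{j\}$ and $r=t-|X|$, write
\[
\partial_j\phi(X)=\phi(X\cup\{j\})-\phi(X)=\big[\psi(X\cup\{j\},r)-\psi(X,r)\big]-\big[\psi(X\cup\{j\},r)-\psi(X\cup\{j\},r-1)\big].
\]
Both brackets are nonnegative, and the first has mean $(1+o(1))a_j$. Up to a factor $1+o(1)$, the mean of the second is the probability, given $j\in Y$, that $Y\notin\cB$ and that adding a random point of $V\setminus(J\cup Y)$ puts $Y$ into $\cB$. This probability is $O(I/n)$. So $b_j=\E|\partial_j\phi|\le(1+o(1))a_j+O(I/n)$, and we note that $|J|I/n=o(\gamma)$.

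In terms of the Fourier--Walsh expansion of $\phi$, we have $\E(\partial_j\phi)^2=4\sum_{T\ni j}\hat\phi(T)^2$ and $(\E\,\partial_j\phi)^2=4\hat\phi(\{j\})^2$. Using $|\partial_j\phi|\le1$, \eqref{eq:half} and \eqref{eq:J}, we conclude that
\[
8\Var\phi\le\sum_{j\in J}\left(\E(\partial_j\phi)^2+(\E\,\partial_j\phi)^2\right)\le\sum_{j\in J}b_j(1+b_j)\le(3+o(1))\gamma .
\]
This contradicts \eqref{eq:var}.
\end{proof}

The second step is to bound $\sum_{i\in S}\Delta_i$ under the assumption \eqref{eq:small}. This is quick when $s$ is not too small.

\begin{lemma}\label{lem:large}
If $s\ge n\ell^{-0.8}$ and the up-set $\cB$ satisfies \eqref{eq:small}, then
\[
\sum_{i\in S}\Delta_i\le\ell\binom{n-\ell-1}{k-\ell}-|\{Y\in\cB_k:S\not\subset Y\}| .
\]
\end{lemma}

\begin{proof}
Fix $i\in S$, and let $\cA$ consist of the members of $\cB$ that avoid $i$. This is an up-set on $n-2$ points. Suppose that $\cA_k$ is nonempty, and write its density as $p_k(z)$. The density of $\cA_{k'}$ is at most $2\gamma_{k'}$, and by Lemma~\ref{lem:KK} it is at least $e^{-3z}$. So $z-2\ge\ell^{0.9}/4$. By Lemma~\ref{lem:KK}(i),
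\[
\frac{|\cA_{n-k}|}{|\cA_k|}\ge\frac{\binom{n-2}{n-k}}{\binom{n-2}k}\prod_{j=k+1}^{n-k}\frac j{j-z}=\prod_{j=k+1}^{n-k}\frac{j-2}{j-z}\ge e^{s(z-2)/n}\ge\ell .
\]
Summing over $i$, we get $\sum_{i\in S}\Delta_i\le\sum_{Y\in\cB_k}(|Y\cap S|-\ell|S\setminus Y|)$. Each summand equals $\ell$ if $S\subset Y$, and is at most $-1$ otherwise.
\end{proof}

For smaller $s$ we classify sets by their \emph{type}, the size of their intersection with $S$. Let $R=V\setminus S$ and $N=|R|=n-\ell-1$. The largest possible gain and loss that sets of type $c$ contribute to $\sum_{i\in S}\Delta_i$ are
\[
G(c)=c\binom\ell c\binom N{k-c}\qquad\text{and}\qquad L(c)=(\ell-c)\binom\ell c\binom N{n-k-c}.
\]
Substituting $c=\ell-j$ in the definition of $h$ gives
\begin{equation}\label{eq:h}
\ell\,\big(h(n,k,\ell)-D\big)=\max_{0\le r\le\ell/2}\ \sum_{c>\ell-r}\big(G(c)-L(c)\big).
\end{equation}
Put $W=\sum_cG(c)=\ell\binom{n-2}{k-1}$. When $G(c)$ and $L(c)$ are positive, their ratio is
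\begin{equation}\label{eq:Q}
Q(c)=\frac{G(c)}{L(c)}=\frac c{\ell-c}\prod_{j=0}^{s-1}\frac{k+j+1-c}{k+j-\ell+c}.
\end{equation}
In the next two lemmas we assume that
\begin{equation}\label{eq:range}
s<n\ell^{-0.8},\qquad \ell\le0.6n,\qquad\lambda\ge1+1/\log^2\ell .
\end{equation}
In particular $k>0.8\ell$.

\begin{lemma}\label{lem:est}
Assume \eqref{eq:range}. Write $u=c-\ell/2$ and $\mu=s\ell/(n-\ell)$.
\begin{itemize}
\item[(i)] $G(c)=\Theta(W/\sqrt\ell)$ for $|u|\le4\sqrt\ell$, and $\sum_{|u|>\ell^{0.6}}G(c)\le e^{-\ell^{0.2}}W$.
\item[(ii)] For $|u|\le\ell^{0.6}$,
\[
\log Q(c)=\frac{(2+o(1))\mu-(4+o(1))(\mu-1)u}{\ell}=O(\ell^{-0.2}).
\]
In this range, $Q(c)<1$ if $u\ge\log^3\ell$, and $L(c)-G(c)\ge G(c)/(\sqrt\ell\log^2\ell)$ if $u\ge\sqrt\ell$.
\item[(iii)] If $\ell\ge k+\sqrt\ell$, or if $\ell=k+1$ and $s\ge2$, then $Q(c)<1$ for $\ell/2+\sqrt\ell\le c\le k$.
\item[(iv)] If $\ell\le k$ and $Q(\ell-1)\le1$, then $Q(c)\le1$ for $\ell/2+\sqrt\ell\le c\le\ell-1$.
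\end{itemize}
\end{lemma}

\begin{proof}
(i) The numbers $G(c)/W=\binom{\ell-1}{c-1}\binom N{k-c}/\binom{n-2}{k-1}$ form a hypergeometric distribution, shifted by $1$, with mean $\ell/2+O(\ell^{0.2})$ and variance $\Theta(\ell)$. The two claims follow from Stirling's formula and Hoeffding's inequality.

(ii) The $j$-th factor of the product in \eqref{eq:Q} equals $(m_j-u+\frac12)/(m_j+u-\frac12)$, where $m_j=k+j+(1-\ell)/2=(1+O(\ell^{-0.8}))(n-\ell)/2$. From $\log\frac{1+x}{1-x}=2x(1+O(x^2))$ we get
\[
\log Q(c)=\frac{4u}\ell\big(1+O(\ell^{-0.8})\big)-\frac{4\mu(u-\frac12)}\ell\big(1+O(\ell^{-0.8})\big).
\]
The claims follow because $\mu\le2.5\ell^{0.2}$ and $\mu-1=(\lambda-1)n/(n-\ell)\ge1/\log^2\ell$.

(iii) In this range, every factor of the product in \eqref{eq:Q} is at most $1$. Keeping only the first gives $Q(c)\le\frac{c(k+1-c)}{(\ell-c)(k-\ell+c)}$. For $\ell>k$, this bound is less than $1$ exactly when $u>\ell/(4(\ell-k)-2)$, which settles the first case. In the second case we keep two factors and get $Q(c)\le(k+2-c)/(c-1)<1$.

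(iv) Regard $c\in[\ell/2,\ell)$ as a real variable in \eqref{eq:Q}, and put $\alpha_j=k+j-\ell\ge0$. Then
\[
c(\ell-c)\,(\log Q)'(c)=\ell-\sum_{j=0}^{s-1}(\ell+2\alpha_j+1)\cdot\frac c{c+\alpha_j}\cdot\frac{\ell-c}{\ell-c+\alpha_j+1}.
\]
The $j$-th summand has logarithmic derivative $\frac{\alpha_j}{c(c+\alpha_j)}-\frac{\alpha_j+1}{(\ell-c)(\ell-c+\alpha_j+1)}<0$. So $(\log Q)'$ can change sign only from negative to positive, and the maximum of $Q$ on $[\lceil\ell/2+\sqrt\ell\,\rceil,\ell-1]$ is attained at an endpoint. At the left endpoint, $Q<1$ by (ii).
\end{proof}

Put $c_j=\lceil\ell/2\rceil+j\lceil\sqrt\ell\,\rceil$ for $j=1,2,3$. The next lemma says that the types up to $c_3$ give no net gain.

\begin{lemma}\label{lem:types}
Assume \eqref{eq:range}, and let $\cB$ be an up-set on $V$ with $\gamma_k\le e^{-\ell^{0.9}}$. Then there is a nondecreasing sequence of numbers $x_c\in[0,1]$ such that
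\begin{equation}\label{eq:types}
\sum_{i\in S}\Delta_i\le\sum_{c_3<c\le\ell}\big(G(c)-L(c)\big)x_c .
\end{equation}
If $\ell>k$ and $\cB_k\ne\emptyset$, then $x_k>0$.
\end{lemma}

\begin{proof}
We have $\sum_{i\in S}\Delta_i=\sum_{Y\in\cB_k}|Y\cap S|-\sum_{Z\in\cB_{n-k}}|S\setminus Z|$. The usual shift from a point of $R$ to a point of $S$ takes up-sets to up-sets, preserves each $|\cB_t|$, and does not decrease this expression. So we may assume that $\cB$ is closed under replacing a point of $R$ by a point of $S$.

Let $x(c,r)$ be the density of $\cB$ among the sets with $c$ points in $S$ and $r$ points in $R$. It is nondecreasing in each variable. Put $x_c=x(c,k-c)$ and $y_c=x(c,n-k-c)$ whenever these are defined, and put $x_c=x_k$ for $k<c\le\ell$. Omitting terms whose coefficient is zero, we have
\[
\sum_{i\in S}\Delta_i=\sum_c\big(G(c)x_c-L(c)y_c\big),\qquad y_c\ge x_c .
\]
The sequence $x_c$ is nondecreasing because $\cB$ is shifted, and this also gives the last assertion. It remains to prove that
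\begin{equation}\label{eq:goal}
\sum_{c\le c_3}\big(G(c)x_c-L(c)y_c\big)\le0 .
\end{equation}
By monotonicity and Lemma~\ref{lem:est}(i) and (ii),
\begin{equation}\label{eq:low}
\sum_{c<c_1}\big(G(c)x_c-L(c)y_c\big)\le x_{c_1}\sum_{c<c_1}\max\{G(c)-L(c),0\}=O(\ell^{-0.2})\,Wx_{c_1}.
\end{equation}

We claim that for $c_1\le c<c_2$,
\begin{equation}\label{eq:expand}
(y_c-x_c)+(y_{c+1}-x_c)\ge\tfrac16\ell^{-0.1}x_c .
\end{equation}
We may assume that $x_c>0$. Since $G(c)x_c\le\ell|\cB_k|=O(\gamma_kW)$, Lemma~\ref{lem:est}(i) gives $\log(1/x_c)\ge\ell^{0.9}/2$. View the sets of type $c$ in $\cB_k$ as a subset $\cF$ of $\binom Sc\times\binom R{k-c}$. Let $\rho(P)$ be the density of its fiber over $P\in\binom Sc$, and let $\sigma(T)$ be the density of its fiber over $T\in\binom R{k-c}$. For a uniformly random $(P,T)\in\cF$,
\[
\E[\rho(P)\sigma(T)]\le\frac1{|\cF|}\sum_P\rho(P)\sum_T\sigma(T)=x_c .
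\]
By Jensen's inequality, $\E\log(1/\rho(P))+\E\log(1/\sigma(T))\ge\log(1/x_c)$. As $k-c\ge N/4$ and $c\ge\ell/4$, we can apply Lemma~\ref{lem:KK}(iii) to each fiber. This gives
\[
y_c\ge x_c\left(1+\frac s{3N}\,\E\log\frac1{\rho(P)}\right),\qquad
y_{c+1}\ge x(c+1,k-c)\ge x_c\left(1+\frac1{3\ell}\,\E\log\frac1{\sigma(T)}\right).
\]
Finally, $\lambda\ge1$ implies $s/N\ge1/\ell$, and \eqref{eq:expand} follows.

Summing \eqref{eq:expand} over $c_1\le c<c_2$, we obtain
\[
2\sum_{c=c_1}^{c_2}(y_c-x_c)+x_{c_2}\ge\tfrac16\ell^{0.4}x_{c_1}.
\]
For $c_1\le c\le c_3$, Lemma~\ref{lem:est} gives $L(c)=\Omega(W/\sqrt\ell)$ and $L(c)-G(c)=\Omega(W/(\ell\log^2\ell))$. Therefore
\begin{align*}
\sum_{c=c_1}^{c_3}\big(L(c)y_c-G(c)x_c\big)&\ge\sum_{c=c_1}^{c_2}L(c)(y_c-x_c)+\sum_{c=c_2}^{c_3}\big(L(c)-G(c)\big)x_{c_2}\\
&\ge\Omega\left(\frac W{\sqrt\ell\log^2\ell}\right)\left(\sum_{c=c_1}^{c_2}(y_c-x_c)+x_{c_2}\right)\ge\Omega\left(\frac{\ell^{-0.1}}{\log^2\ell}\right)Wx_{c_1}.
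\end{align*}
Together with \eqref{eq:low}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the theorem for large $\ell$ with $C=C_0$. Indeed $\lambda\le\ell$, so enlarging $C$ makes the statement vacuous for the remaining values of $\ell$.

Let $H$ be intersecting. Since $h(n,k,\ell)\ge D$, we may assume that the $\ell+1$ vertices of largest degree are heavy. Apply Lemma~\ref{lem:stab} to them, and let $\cB=\cB(H)$. By \eqref{eq:deg},
\begin{equation}\label{eq:avg}
d_{\ell+1}(H)\le D+\frac1\ell\sum_{i\in S}\Delta_i .
\end{equation}
If $s\ge n\ell^{-0.8}$, then Lemma~\ref{lem:large} gives $d_{\ell+1}(H)\le D+\binom{n-\ell-1}{k-\ell}\le h(n,k,\ell)$.

Suppose next that $s<n\ell^{-0.8}$ and $\ell\le0.6n$. Then Lemma~\ref{lem:types} applies, as $\gamma_k\le\gamma_{k'}$. A nondecreasing sequence in $[0,1]$ is a convex combination of indicators of final segments, including the empty one. So by \eqref{eq:h}, the right-hand side of \eqref{eq:types} is at most $\ell(h(n,k,\ell)-D)$, as required.

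Finally, suppose that $s<n\ell^{-0.8}$ and $\ell>0.6n$. Repeat the argument with $\ell'=\lfloor0.6n\rfloor$ in place of $\ell$. The corresponding value of $\lambda$ exceeds $1.1$, condition \eqref{eq:range} holds, and $\ell'\ge k+\sqrt{\ell'}$. By Lemma~\ref{lem:est}(iii), and since $G(c)=0$ for $c>k$, no term on the right of \eqref{eq:types} is positive. Hence $d_{\ell+1}(H)\le d_{\ell'+1}(H)\le D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heavy}]
If $n\ge2k+2$, let $\ell=k+1$, so that $\lambda\ge3/2$. If $n=2k+1$, let $\ell=k+\lceil2C_0k/\log k\rceil$, so that $\lambda\ge1+C_0/\log\ell$. Suppose that a non-trivial intersecting hypergraph $H$ has $\ell+1$ heavy vertices. Apply Lemma~\ref{lem:stab}, and let $\cB=\cB(H)$. Then $\sum_{i\in S}\Delta_i\ge0$ by \eqref{eq:deg}, and $\cB_k\ne\emptyset$ because $H$ is non-trivial.

If $s\ge n\ell^{-0.8}$, this contradicts Lemma~\ref{lem:large}, since $\ell>k$. Otherwise Lemma~\ref{lem:types} applies. By Lemma~\ref{lem:est}(iii), no term on the right of \eqref{eq:types} is positive, and the term $c=k$ is negative. This is again a contradiction, so the upper bounds hold.

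The Hilton--Milner hypergraph $H^1_{n,k,k}$ has $k+1$ heavy vertices. For $n=2k+1$, apply Theorem~\ref{thm:window}, which is proved in the next section, with $\ell=k+\lfloor k/(5\log k)\rfloor$. It gives an intersecting hypergraph with $\ell+1$ vertices of degree greater than $D$, and such a hypergraph is non-trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FW}]
Condition \eqref{eq:crit} says that
\[
Q(\ell-1)=(\ell-1)\prod_{j=0}^{s-1}\left(1-\frac{\ell-3}{k+j-1}\right)\le1 .
\]
If it fails, then the vertices of $S$ have larger degree in $H^2_{n,k,\ell}$ than in $H^1_{n,k,\ell}$, so \eqref{eq:FW} fails too.

Now suppose that $Q(\ell-1)\le1$. Then $s\ge2$, because $(\ell-1)(k+2-\ell)>k-1$. We claim that $\lambda>1.1$. Otherwise $\ell(s+1)\le2.25k$, so $\ell\le0.75k$ and each factor of the product is at least $1-\ell/k\ge e^{-2\ell/k}$. This would give $Q(\ell-1)\ge(\ell-1)e^{-4.5}>1$.

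We may therefore argue as in the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:large}, or by Lemmas~\ref{lem:types} and \ref{lem:est}(iv), we have $\sum_{i\in S}\Delta_i\le G(\ell)=\ell\binom{n-\ell-1}{k-\ell}$. So \eqref{eq:FW} follows from \eqref{eq:avg}.
\end{proof}

\begin{remark}\label{remark}
{\rm
The largeness assumptions in the corollaries cannot be dropped. Consider the $2$-$(6,3,2)$ design on $[6]$. It is an intersecting family of ten triples in which every point has degree five; a family of this kind is used in \cite{HZ} for $n=2k$. Let $H$ consist of the $k$-sets whose intersection with $[6]$ is one of these triples or has size at least four. Then $H$ is intersecting. For $(n,k)=(10,4)$, it has $k+2$ vertices of degree $30>28=D$. For $(n,k,\ell)=(13,5,5)$, condition \eqref{eq:crit} holds, but $d_6(H)=180>166=D+1$.
}
\end{remark}

\section{Smaller values of $\lambda$}\label{sec_small}

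The construction for Theorem~\ref{thm:window} is a variant of the tribes function of Ben-Or and Linial \cite{BL}. It is based on cyclic runs, as are the symmetric intersecting families of Ellis, Kalai and Narayanan \cite{EKN}.

\begin{proof}[Proof of Theorem \ref{thm:window}]
Here $\lambda=1+o(1)$ and $\lambda\ge2\ell/n$, so \eqref{eq:range} holds and Lemma~\ref{lem:chain} applies. Moreover, $\mu=1+o(1)$ and $W=(1+o(1))\ell D$.

We first bound the sums in \eqref{eq:h}, using Lemma~\ref{lem:est} and writing $u=c-\ell/2>0$. The terms with $u>\ell^{0.6}$ contribute at most $e^{-\ell^{0.2}}W$, and those with $\log^3\ell\le u\le\ell^{0.6}$ are negative. The terms with $u<\log^3\ell$ contribute at most $O(W/\ell)$. If any of these is present, then so are all the terms with $c_1\le c\le c_2$, which contribute $-\Omega(W/(\sqrt\ell\log^2\ell))$. Hence $h(n,k,\ell)-D\le e^{-\ell^{0.2}}W/\ell\le e^{-\ell^{0.1}}D$.

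Next let $H$ be intersecting, and label its vertices in order of decreasing degree. Apply \eqref{eq:chain} to $\cB(H)$, with $U=S$ and with $t$ minimizing $I_t$. As $\eta=o(\lambda-1)$, we get
\[
\frac{d_{\ell+1}(H)-D}{D}\le\frac{I_t}\ell-(1-O(\eta))\frac{\lambda I_t}\ell+O(1/\ell)\le O(1/\ell).
\]

For the lower bound, arrange $S$ in a cycle. Put $w=\lceil\log_2\ell\rceil+5$ and $\beta=\ell2^{-w}\in[1/64,1/32]$. A \emph{run} is a set of $w$ consecutive points of $S$. Let $\cB$ consist of the subsets of $V$ that contain some run and meet every run. This is an intersecting up-set, and it is invariant under rotations of $S$.

Let $Y$ be a uniformly random $\tau$-subset of $V$, where $k\le\tau\le n-k$. Any prescribed pattern of $Y$ on $q\le2w+2$ points has probability $(1+o(1))2^{-q}$. In particular $\gamma_\tau\le(1+o(1))\beta$. For each run, consider the event that $Y$ contains the run but not the point preceding it. Two such events are either incompatible or involve disjoint sets of points. Also, the probability that $Y$ contains one given run and misses another is at most $(1+o(1))2^{-2w}$. By inclusion--exclusion,
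\[
\gamma_k\ge\beta/2-\beta^2/8-\beta^2-o(1)\ge0.46\beta .
\]
If $Y\notin\cB$ and $Y\cup\{i\}\in\cB$, then $i\in S$, and either $Y\cup\{i\}$ contains a run through $i$, or $Y$ contains a run and misses a run through $i$. So for $k\le\tau<n-k$,
\[
I_\tau\le(1+o(1))(2w\beta+2w\beta^2)\le2.1w\beta\le7\gamma_k\log\ell .
\]
Apply \eqref{eq:chain} with $U=S$ and with $t$ maximizing $I_t$. By symmetry, every $i\in S$ satisfies
\[
\frac{\ell\Delta_i}D\ge(2-o(1))\gamma_k-(\lambda-1+O(\eta))I_t\ge\left(\tfrac14-o(1)\right)\gamma_k=\Omega(1).
\]
Thus the vertices of $S$ have degree $D+\Omega(D/\ell)$ in $H(\cB)$. The vertex $1$ has degree $(1-\gamma_{n-k})\binom{n-1}{k-1}>1.9D$. Hence $f(n,k,\ell)\ge D+\Omega(D/\ell)$.
\end{proof}

The last proof is valid for all $\ell\ge2$.

\begin{proof}[Proof of Proposition \ref{prop:sub}]
The hypothesis gives $m\le k+1$. Let $[m]$ be the set of the $m$ vertices of largest degree in an intersecting hypergraph $H$. For $P\subset[m]$, put $H_P=\{e\setminus P:e\in H,\ e\cap[m]=P\}$, and let $\omega(a)=a\binom{n-m}{k-a}$. Then $m\,d_m(H)\le\sum_P|P||H_P|$.

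Let $P$ and $P'$ be complementary subsets of $[m]$, of sizes $a\ge b$. We claim that
\[
a|H_P|+b|H_{P'}|\le\omega(a).
\]
This is clear if $b=0$. Otherwise $a\le k$, and the families $H_P$ and $H_{P'}$ are cross-intersecting, so their densities sum to at most $1$. It is then enough to check that $\omega(b)\le\omega(a)$. Put $z=(a-b)/m$ and $z'=(a-b)/(2k+2-m)$. The hypothesis gives $z'\le z/s$. Since $\log\frac{1+x}{1-x}$ is convex and increasing on $[0,1)$ and vanishes at $0$,
\[
\frac{\omega(b)}{\omega(a)}=\frac ba\prod_{j=1}^s\frac{k-b+j}{k-a+j}\le\frac{1-z}{1+z}\left(\frac{1+z'}{1-z'}\right)^s\le1 .
\]
Summing the claim over all complementary pairs proves the upper bound.

For odd $m$, the bound is attained by $H^{\ell/2}_{n,k,\ell}$. If $m$ is even and not a power of $2$, then there is an intersecting family of $\frac12\binom m{m/2}$ subsets of $[m]$ of size $m/2$ in which all points have the same degree (see \cite{IK}). The bound is then attained by the $k$-sets whose intersection with $[m]$ belongs to this family or has size greater than $m/2$.
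\end{proof}

\section{Concluding remarks}\label{sec_remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:sub} determine $f(n,k,\ell)$ outside the window $1-2/\ell<\lambda<1+C/\log\ell$, except that below the window we have only an upper bound when $\ell+1$ is a power of $2$. The following questions remain.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item We do not know the exact value of $f(n,k,\ell)$ inside the window. The proof of Theorem~\ref{thm:window} suggests that it depends on how small the total influence of a Boolean function with equal influences can be. A first step would be to find the best asymptotic value of $C$ in Theorem~\ref{thm:main}, and the constant in the term $\Theta(k/\log k)$ of Corollary~\ref{cor:heavy}.

\item We have not computed $C$ or $\ell_0$, and Theorem~\ref{thm:main} says nothing when $\ell$ is small. Remark~\ref{remark} shows that designs give genuine exceptions there. What is the smallest admissible $\ell_0$ in Corollary~\ref{cor:FW}? For which $k$ does $f(2k+2,k,k+1)=D$ hold?
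\end{list}

\end{document}
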